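\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}\def\sv{\mathfrak{v}}
\def\cA{\mathcal{A}}\def\cM{\mathcal{M}}\def\cX{\mathcal{X}}
\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}
\def\bd{\mathbf{d}}\def\be{\mathbf{e}}\def\fan{\mathbf{f}}
\def\mer{\mathsf{m}}\def\lon{\mathsf{l}}
\DeclareMathOperator{\CFK}{CFK}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sign}{sign}
\def\HFKa{\widehat{\operatorname{HFK}}}

\begin{document}

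\title[An involutive mapping cone formula for cables]{An involutive filtered mapping cone formula\\ for cables of the dual knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a filtered mapping cone formula for the involutive knot Floer complex of an arbitrary cable of the dual knot in a Dehn surgery. For a knot $K\subset S^3$, any nonzero rational slope and any cabling parameters, it gives a closed formula in terms of $(\CFK(K),\iota_K)$. This strengthens Zhou's formula for the $(n,1)$--cable of the knot meridian, which does not see the involution. It also extends the involutive dual knot formula of Hendricks, Hom, Stoffregen and Zemke to all cables. As an application, we give a parity condition under which the involution of the cable is determined by $\CFK(K)$ alone.
\end{abstract}

\maketitle

\section{Introduction}

The mapping cone formula of Ozsv\'ath and Szab\'o \cite{integer,rational} expresses the Heegaard Floer complex of a surgery on a knot $K$ through the knot Floer complex of $K$. Two of its refinements concern us here. The first adds a filtration that records a knot in the surgered manifold. Hedden and Levine \cite{HL}, following work of Eftekhary, did this for the dual knot. Zhou \cite{Zhou}, building on Truong's large surgery theorem \cite{Truong}, did it for the $(n,1)$--cable of the meridian. The second refinement keeps track of the conjugation symmetry of Hendricks and Manolescu \cite{HM}. Hendricks, Hom, Stoffregen and Zemke computed this symmetry for the surgered manifold \cite{HHSZ} and for the dual knot of an integer surgery \cite{HHSZdual}.

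The underlying complex of a cable can now also be reached through Zemke's surgery modules \cite{bordered} and the work of Chen, Zemke and Zhou \cite{CZZ,CZZ2}; see also \cite{Zhang}. These formulas do not include the involution. Earlier results on the involution of a cable concern knots in $S^3$, and include formulas for numerical invariants \cite{HMallick} and splitting principles \cite{GK}. In this paper we compute the full involutive complex of every cable of the dual knot.

The difficulty is that the surgered manifold is rarely an $L$--space. The chain homotopies that enter the involution of a cable are then not unique, and different choices give different answers (Example \ref{ex:choices}). We avoid choosing them. Zhou's filtrations for all $n$ can be placed on the mapping cone at once, and together they compute the Floer complex of a theta graph. The involution of any cable extends to such a graph with as many edges as we like. Once there are enough edges, a map that respects all the filtrations must respect the decomposition of the cone into copies of $\CFK(K)$, and cobordism maps identify its entries. The extra basepoints in our diagrams are placed as in \cite{Hedden,Truong,Zhou}, and Zhou's theorem is an input to the proof.

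\subsection{Applications}

We call the pair $(\CFK(Y,K),\iota_K)$ the \emph{involutive complex} of $K$.

\begin{theorem}\label{thm:app}
Let $K\subset S^3$, let $a,b>0$ be coprime, and let $P$ be a cable with winding number $p$ of the dual knot in $S^3_{a/b}(K)$. Fix the slope and the cabling parameters.
\begin{enumerate}
\item The involutive complex of $P$ is determined by that of $K$, and its local equivalence class is determined by that of $K$.
\item If $p+b$ is even, the involutive complex of $P$ is determined by $\CFK(K)$ without its involution, and likewise for local equivalence classes.
\item If $p+b$ is odd, $P$ is a longitude of $K$, and $p\ge 2b\,g(K)$, then a model for the involutive complex of $P$ has $(\CFK(K),\iota_K)$ as an equivariant quotient, up to a grading shift.
\end{enumerate}
\end{theorem}

For instance, suppose that $\CFK(K)$ is locally trivial, as it is for the figure-eight knot, and that $p+b$ is even. Then the involutive complex of $P$ is locally equivalent to that of the corresponding torus knot in a lens space, whatever $\iota_K$ is. Part (3) is an involutive version of \cite[Proposition 1.7]{Zhou}. Our formula also computes the action of diffeomorphisms of the knot exterior that fix its boundary (Proposition \ref{prop:diffeo}).

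\subsection{Statement of the main theorem}

We work over $\F=\Z/2$. It is convenient to set $U=1$ and to record each filtration by a grading. For a set $E$, an \emph{$E$--complex} is a finite-dimensional vector space with a basis, functions $\gr_e$ from the basis to $\Q$ for $e\in E$, and a differential of degree $-1$. Here a linear map $f$ has \emph{degree $d$} if
\[
\gr_e(y)-\gr_e(x)-d\in 2\Z_{\ge0}\quad\text{for all $e\in E$, whenever $y$ appears in $f(x)$.}
\]
Morphisms are chain maps of degree $0$, and homotopies have degree $1$. We write $C|_S$ for the complex that retains only the gradings in $S\subset E$. When $E$ is ordered, a \emph{skew} morphism is one that reverses the order of the gradings. Intervals of indices consist of integers.

A $\{w,z\}$--complex is the same as a finitely generated free bigraded complex over $\F[\cU,\cV]$, and is equivalent to a doubly-filtered complex of the type $\CFK^\infty$. Let $K$ be a knot in a rational homology sphere $Y$. Fix a reduced model $\CFK(Y,K)=\bigoplus_\s C(\s)$, with Alexander grading $\cA=\frac12(\gr_w-\gr_z)$. We have the flip map and the involution
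\[
\Psi\colon (C(\s),\gr_z)\to (C(\s+\PD[K]),\gr_w),\qquad
\iota_K\colon C(\s)\to C(\s^*),\quad \s^*=\overline{\s+\PD[K]}.
\]

Let $\mu$ be the meridian of $K$. We treat two kinds of surgery together.
\begin{itemize}
\item[(I)] The slope is a longitude $\lambda$, and $\lambda-a\mu$ is rationally null-homologous in the exterior of $K$, where $0\ne a\in\Q$. Put $b=1$ and
\[ G(s)=\frac{(2s-a)^2}{4a}+\frac{2-3\sign(a)}4. \]
\item[(II)] The knot $K$ is null-homologous, $\lambda$ is its Seifert longitude, and the slope is $a\mu+b\lambda$ with $a,b>0$ coprime. Define $G\colon\Z\to\Q$ by
\[ G(s)=d(S^3_{a/b}(\text{unknot}),s)\quad(0\le s<a),\qquad G(s+a)=G(s)+2\lfloor s/b\rfloor, \]
with spin$^c$ structures numbered as in \cite{rational}.
\end{itemize}
Negative rational slopes reduce to (II) by mirroring, which dualizes the involutive complex \cite{connsum}. In both cases $G(a+b-1-s)=G(s)$.

Let $Y'$ be the surgered manifold and $V$ the surgery solid torus. Orient its core $J$ so that $-\mu$ has winding number $b$ in $V$. Let $P\subset Y'$ be any oriented simple closed curve on $\partial V$ with winding number $p\ge1$ in $V$, and let $q$ be the coefficient of $\lambda$ in $P$. Put
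\[ \varsigma=\frac q{bp}-\frac1{ab}. \]
In case (I), $P=q\lambda-p\mu$ is the $(p,q)$--cable of the meridian.

\subsubsection*{The mapping cone}
Consider pairs $\xi=(\s,s)$ with $s$ congruent mod $\Z$ to the Alexander gradings of $C(\s)$, and set
\[ \xi^+=(\s+\PD[K],\,s+a),\qquad \xi^*=(\s^*,\,p+b-1-s). \]
Let $A_\xi$ and $B_\xi$ be copies of $C(\s)$; we call them \emph{blocks}. For every $m\in\Z$ define
\begin{equation}\label{eq:gr}
\begin{aligned}
\gr_m&=\min\{\gr_w+G(s-m),\ \gr_z+G(s+a-m)\}&&\text{on }A_\xi,\\
\gr_m&=\gr_w+G(s-m)-1&&\text{on }B_\xi.
\end{aligned}
\end{equation}
Let $v\colon A_\xi\to B_\xi$ be the identity and $h\colon A_\xi\to B_{\xi^+}$ the flip map. Put $s_0=\frac12(p+b-1)$, fix $L\gg0$, and let
\begin{equation}\label{eq:cone}
X=\Cone\Big(v+h\colon\bigoplus_{-L\le s-s_0\le L}A_\xi\longrightarrow\bigoplus_{-L+a\le s-s_0\le L}B_\xi\Big),
\end{equation}
viewed as a $[0,p]$--complex. With $\gr_0$ alone this is the cone of Ozsv\'ath and Szab\'o. It has one summand for each orbit of $\xi\mapsto\xi^+$, that is, for each spin$^c$ structure on $Y'$.

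A \emph{skew block map} of $X$ is a chain map whose only components are
\begin{itemize}
\item skew morphisms $\iota_\xi\colon A_\xi\to A_{\xi^*}$ for $(\gr_w,\gr_z)$;
\item morphisms $B_\xi\to B_{(\xi^*)^+}$ for $\gr_w$;
\item degree one maps $(A_\xi,\gr_w)\to(B_{(\xi^*)^+},\gr_w)$ and $(A_\xi,\gr_z)\to(B_{\xi^*},\gr_w)$.
\end{itemize}
By the symmetry of $G$, such a map exchanges $\gr_m$ and $\gr_{p-m}$ for all $m$.

\subsubsection*{The cabled complex}
In each summand of $X$, the vectors $(\gr_0(x),\dots,\gr_p(x))$ lie in one coset $\Lambda$ of $\Z(1,\dots,1)+2\Z^{p+1}$. For $\bd\in\Lambda$ write $\cA_k(\bd)=\frac12(d_{k-1}-d_k)$. Call $\bd$ \emph{balanced} if any two of the numbers $\cA_k(\bd)-k\varsigma$, $1\le k\le p$, differ by less than $1$. For $\emptyset\ne S\subset[0,p]$ put, one summand at a time,
\[
\cM_S(X)=\bigoplus_{\bd\text{ balanced}}\operatorname{span}\{x : \gr_k(x)-d_k\in2\Z_{\ge0}\text{ for all }k\in S\}.
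\]
This is a complex over $\F[\cU,\cV]$, bigraded by $(d_0,d_p)$, on which the variables act by inclusions (see Lemma \ref{lem:bal}). Finally, let
\[
\cX(X)=\Cone\Big(\bigoplus_{k=1}^p\cM_{\{k-1,k\}}(X)\longrightarrow\bigoplus_{k=1}^{p-1}\cM_{\{k\}}(X)\Big),
\]
where the map is the sum of the inclusions and the bigrading of its target is lowered by $(1,1)$. A skew morphism of $X$ induces one of $\cX(X)$.

Choose odd integers $\epsilon_\xi$ with $\epsilon_\xi+\epsilon_{\xi^*}=2q$. For odd $q$ one can take $\epsilon_\xi=q$. For even $q$ we will see that $\xi\ne\xi^*$ for all $\xi$, so a choice exists.

\begin{theorem}\label{thm:main}
In cases {\rm(I)} and {\rm(II)}, the following hold for every cable $P$.
\begin{enumerate}
\item There is a skew block map $\iota_X$ such that
\[ (\CFK(Y',P),\iota_P)\simeq(\cX(X),\iota_X). \]
Its entries satisfy $\phi_{\xi^*}\iota_\xi\simeq\iota_K^{\epsilon_\xi}\phi_\xi$ for some homotopy self-equivalences $\phi_\xi$ of the complexes $C(\s)$.
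\item Suppose that $Y$ is an $L$--space. Then a skew block map with
\[ \iota_\xi=\iota_K^{\epsilon_\xi}\quad\text{for all }\xi \]
exists, is unique up to homotopy, and may be taken as $\iota_X$.
\item If $q=1$, then $\cX(X)$ may be replaced by $X$ itself, with bigrading $(\gr_0,\gr_p)$.
\end{enumerate}
\end{theorem}

The equivalence in (1) is a bigraded $\F[\cU,\cV]$--linear quasi-isomorphism that commutes with the involutions up to skew homotopy. This determines the involutive complex of $P$. Indeed, $\CFK(Y',P)$ is free over a ring of finite global dimension, so morphisms out of it in the derived category are homotopy classes of chain maps.

\begin{remark}\label{rem:explicit}
If $Y$ is an $L$--space, each $B_\xi$ can be replaced by a single generator $\beta_\xi$, so that $v$ and $h$ become linear functionals. For $x\in A_\xi$ the formula then reads
\[
\iota_X(\beta_\xi)=\beta_{(\xi^*)^+},\qquad
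\iota_X(x)=\iota_K^{\epsilon_\xi}(x)+\eta(x)\beta_{(\xi^*)^+}+\eta'(x)\beta_{\xi^*}.
\]
Here $\eta$ and $\eta'$ are any functionals, of degree one for $\gr_w$ and $\gr_z$ respectively, with $\eta\partial=v+h\iota_K^{\epsilon_\xi}$ and $\eta'\partial=h+v\iota_K^{\epsilon_\xi}$.
\end{remark}

\begin{remark}
Taking $q=1$ in case (I) and forgetting the involution gives \cite[Theorem 1.9]{Zhou}. Taking $p=1$ and $Y=S^3$ in case (I) gives a formula for the complex computed in \cite[Theorem 1.1]{HHSZdual}. Cables of the meridian in a rational surgery, as in \cite[Section 7]{Zhou}, fall under case (I) after summing $K$ with a knot in a lens space. If $Y$ is not an $L$--space, part (1) gives the shape of the involution, but we do not determine the maps $\phi_\xi$ or the homotopies.
\end{remark}

\subsection*{Organization}
Section \ref{sec:alg} contains the algebra. In Section \ref{sec:theta} we express the involutive complex of a cable through a theta graph, and in Section \ref{sec:cone} we relate theta graphs to the mapping cone. Section \ref{sec:cob} studies the surgery cobordism maps. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:ex} gives the applications and examples.

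\section{Preliminaries on multigraded complexes}\label{sec:alg}

The generators of our complexes carry spin$^c$ structures $\s_e(x)$, any one of which determines the others. Morphisms preserve them and skew morphisms conjugate them, so we work with one summand at a time. The definitions of $\cM_S$ and $\cX$ apply to any $[0,p]$--complex whose grading vectors lie in a coset $\Lambda$ as above. We assume that
\begin{equation}\label{eq:distinct}
\text{the $p$ numbers $\cA_k(\bd)-k\varsigma$ are distinct mod $\Z$ for $\bd\in\Lambda$.}
\end{equation}
For our complexes this will follow from Lemma \ref{lem:fan} and Proposition \ref{prop:zig}. A complex is \emph{balanced} if the grading vectors of all its generators are.

\begin{lemma}\label{lem:interval}
Let $H$ be a vector space with a basis, and assign to each basis element an initial or final segment of $[0,p]$, possibly empty. Let $H_S$ be spanned by the elements whose segment contains $S$. Then the sequence
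\[
0\to H_{[0,p]}\to\bigoplus_{k=1}^pH_{\{k-1,k\}}\to\bigoplus_{k=1}^{p-1}H_{\{k\}}\to0
\]
is exact.
\end{lemma}

\begin{proof}
Consider one basis element. If its segment is $[0,p]$, we get the exact sequence $0\to\F\to\F^p\to\F^{p-1}\to0$. If it is $[0,j]$ with $j<p$, the first term vanishes and the last map is a unitriangular $j\times j$ matrix. Final segments are symmetric.
\end{proof}

\begin{lemma}\label{lem:bal}
\begin{enumerate}
\item The difference of two balanced vectors in $\Lambda$ is a monotone function of $k$. For each $\bd\in\Lambda$ there is a unique balanced vector with the same $d_0$ and $d_p$.
\item A map between balanced complexes that has degree $d$ for $\gr_0$ and $\gr_p$ has degree $d$ for all $\gr_k$.
\item If $C$ is balanced, then $\cM_{\{0,p\}}(C)=\cM_{[0,p]}(C)$, and the diagonal map from this complex to $\cX(C)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

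\begin{proof}
The numbers $\cA_k-k\varsigma$ range over $p$ distinct cosets of $\Z$. A vector is balanced exactly when they are $p$ consecutive elements of the union of these cosets. Passing from one such $p$--tuple to the next raises a single $\cA_k$ by one. Hence the balanced tuples $(\cA_k)$ are totally ordered coordinatewise, and their sum $\frac12(d_0-d_p)$ takes each value in its coset once. This proves (1). Parts (2) and (3) follow from monotonicity and Lemma \ref{lem:interval}.
\end{proof}

By (1), lowering $d_0$ or $d_p$ by $2$ weakly lowers every coordinate of a balanced vector. The resulting inclusions define the actions of $\cU$ and $\cV$ on $\cM_S$. For any $C$, the complex $\cM_{\{0,p\}}(C)$ is the free complex corresponding to $C|_{\{0,p\}}$. Note also that the reverse of a balanced vector is balanced.

A \emph{zigzag} is a finite diagram
\[ \cdots\longrightarrow D_{k-1}\longleftarrow D_{k-1,k}\longrightarrow D_k\longleftarrow D_{k,k+1}\longrightarrow\cdots \]
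in which $D_S$ is an $S$--complex and the arrows into $D_k$ are morphisms for $\gr_k$. A \emph{block map} of degree $d$ between zigzags is a linear map between their mapping cones whose only components are diagonal maps $D_S\to D'_S$ of degree $d$, and maps $D_{k-1,k}\to D'_{k-1}$ and $D_{k-1,k}\to D'_k$ of degree $d+1$. Morphisms and homotopies of zigzags are taken to be block maps. As usual for mapping cones, a morphism whose diagonal entries are homotopy equivalences is a homotopy equivalence.

Zigzags occur in two ways. First, a $[0,p]$--complex $C$ gives a zigzag $Z(C)$ with terms $C|_{\{k-1,k\}}$ for $1\le k\le p$ and $C|_{\{k\}}$ for $0<k<p$, and with identity arrows. The complex $\cX(C)$ depends only on $Z(C)$, functorially for block maps and their homotopies. Second, each summand of $X$ is the cone of a zigzag with terms $A_\xi$ and $B_\xi$, graded by $\gr_w$ and $\gr_z$. By \eqref{eq:gr}, block maps of this second zigzag have the same degree for every $\gr_m$.

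\begin{lemma}\label{lem:faithful}
Suppose that $k\mapsto\gr_k(y)-\gr_k(x)$ is monotone for all generators $x\in C$ and $y\in C'$, as happens when both are balanced. Then $Z$ induces a bijection from homotopy classes of morphisms $C\to C'$ to homotopy classes of morphisms $Z(C)\to Z(C')$.
\end{lemma}

\begin{proof}
Let $H_S$ be the complex of homogeneous maps $C|_S\to C'|_S$. The block maps form the cone of
\[
\bigoplus H_{\{k-1,k\}}\oplus\bigoplus H_{\{k\}}\to\bigoplus\big(H_{\{k\}}\oplus H_{\{k\}}\big).
\]
Cancel each $H_{\{k\}}$ on the left against one copy on the right. In each degree, apply Lemma \ref{lem:interval} to the basis of elementary maps $x\mapsto y$. It shows that $H_{[0,p]}$ maps quasi-isomorphically to what remains.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $D$ and $D'$ be zigzags in which each singly graded term is homotopy equivalent to one generator, and each arrow is a homotopy equivalence for its grading. Let $f_k\colon D_{k-1,k}\to D'_{k-1,k}$ be morphisms that are homotopy equivalences for each of the two gradings separately. Then the $f_k$ extend to a morphism $D\to D'$, whose homotopy class depends only on theirs.
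\end{lemma}

\begin{proof}
Between two complexes that are equivalent to one generator in the same grading, there is one homotopy class of equivalences, and every chain map of degree $1$ is null-homotopic. The first fact determines the entries $D_k\to D'_k$ and provides the off-diagonal entries. The difference of two extensions is homotopic to a map with zero diagonal. Its entries are chain maps of degree $1$, so it is null-homotopic.
\end{proof}

Both lemmas apply to skew maps, after reversing the target.

\section{Alexander gradings and theta graphs}\label{sec:theta}

\subsection{Floer complexes of theta graphs}
A \emph{theta graph} $\be$ in $Y'$ consists of disjoint balls $Q_-,Q_+$ and a finite set $E$ of disjoint arcs from $\partial Q_-$ to $\partial Q_+$ in their complement, called edges. It is described by a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ of $Y'$ with a basepoint $z_e$ for each edge, where $Q_-$ lies in the $\alpha$--handlebody. Let $C(\be)$ be the Floer complex of this diagram with $U=1$, and let $\gr_e$ be the absolute grading defined by $z_e$. Since $\gr_e(x)-\gr_e(y)=\mu(\phi)-2n_{z_e}(\phi)$ for $\phi\in\pi_2(x,y)$, this is an $E$--complex. Two edges $e,e'$, joined by trivial arcs in the balls, form an oriented knot $e-e'$, and $C(\be)|_{\{e,e'\}}$ is its knot Floer complex with $w=z_e$ and $z=z_{e'}$.

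This is a special case of the tangle complex of Alishahi and Eftekhary. We use its naturality \cite{JTZ}, \cite[Section 3]{AE} in the following form. Any two diagrams of $\be$ are related by a homotopy equivalence of $E$--complexes that is canonical up to homotopy. These equivalences are compatible with composition, diffeomorphisms and deletion of edges, and diffeomorphisms that are isotopic through maps preserving the graph induce homotopic morphisms. As in \cite[Proposition 2.3]{HM}, the proofs give this chain-level statement: the maps and homotopies in them count holomorphic curves, and so are filtered for all basepoints at once.

Suppose that a diffeomorphism $\sigma$ preserves $\be$ and exchanges the balls. Then $\sigma$ takes the conjugate diagram $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha)$ to a diagram of $\be$. Composing conjugation, $\sigma$ and the naturality map gives a chain map $\iota_\sigma$ of $C(\be)$ that carries $\gr_e$ to $\gr_{\sigma(e)}$. By naturality,
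\begin{equation}\label{eq:square}
\iota_\sigma^2\simeq(\sigma^2)_*.
\end{equation}
For a knot and the half twist along it, this is the definition of its involution \cite{HM}.

\subsection{The ladder and the fan}
Write $V=\R/\Z\times D^2$, with longitude $\lon$ and meridian $\mer$. For $c\in H_1(\partial V;\R)$, let $R_c$ be the diffeomorphism of $Y'$ that rotates $V$ by $c$ and is damped off linearly in an outer collar. If $c$ is integral, $R_c$ is the identity on $V$. It then acts on the complex of every theta graph in $V$, and we also denote this action by $R_c$.

Write $P=p\lon+p'\mer$, and let $[\lon]=\rho[\mer]$ in the rational homology of the exterior of $K$. There $[\mer]=a[\mu]$, while $bP=q\mer-p\mu$ on $\partial V$. Hence
\begin{equation}\label{eq:slope}
\varsigma=p'/p+\rho.
\end{equation}
Push $P$ onto a concentric torus $T\subset V$, as $P(t)=(t,\frac12e^{2\pi ip't/p})$ for $t\in\R/p\Z$. Put $\sigma=R_{P/2}$. This is an involution on $V$, and it is a half twist along $P$.

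A \emph{chain} is a theta graph in $V$ whose edges $e_k$ are indexed by an interval, such that every knot $e_{k-1}-e_k$ is isotopic to $J$ in $V$. It is \emph{symmetric} if $\sigma$ preserves it, exchanging the balls and reversing the order of the edges, and if its middle is standard. By this we mean that the middle edge is equivariantly isotopic to a straight arc through the center of a meridian disk, or that the knot formed by the two middle edges is equivariantly isotopic to $J$.

For $0<\tau\le\frac12$ define a theta graph as follows. The edges $e_0$ and $e_p$ are short arcs of $P$ around $P(0)$ and $P(\tau p)$. The balls $Q_+$ and $Q_-$ are thin neighborhoods of the two remaining arcs of $P$, with $Q_+$ following $e_0$. For $0<k<p$, the edge $e_k$ is the straight segment from $P(\tau k-k)$ to $P(\tau k)$ in their common meridian disk. After a small tilt, each knot $e_{k-1}-e_k$ meets every meridian disk once, so it is isotopic to $J$. The segments $e_k$ and $e_l$ can meet only if $\tau(k-l)\in\Z$, and in particular never if $|k-l|=1$.

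For $\tau=\frac12$, segments in a common disk are parallel, so we obtain a chain. We call it the \emph{ladder} of $P$. It is symmetric: for even $p$ the middle edge is a diameter, and for odd $p$ the middle knot contracts radially to $J$. For small $\tau$ we obtain a chain that we call the \emph{fan} $\fan$ of $P$. In both, $e_0-e_p=P$.

After an isotopy of the fan, $Q_+$ is at the center of a meridian disk, the edges are radii, and $Q_-$ is a neighborhood of an arc $I\subset P$. So the fan has a diagram of the following form. The $\beta$--handlebody is the solid torus bounded by $T$ with one-handles attached. The curve $\beta_0$ is a meridian on $T$, and the other $\beta$--curves bound cocores of the handles. The arc $I$ contains all $p$ points of $P\cap\beta_0$ and misses all other attaching circles. The basepoints $z_0,\dots,z_p$ lie in the components of $I\setminus\beta_0$, in the order opposite to the orientation of $P$.

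\begin{lemma}\label{lem:fan}
For such a diagram, $C(\fan)$ is balanced and satisfies \eqref{eq:distinct}.
\end{lemma}

\begin{proof}
Draw $T$ with $-\lon$ pointing right and $-\mer$ pointing up, which is the orientation of $\Sigma$. Then $I$ runs to the right from $z_0$ to $z_p$. It crosses the upward circle $\beta_0$ at heights $\theta_k=\theta_1+(k-1)p'/p$. For a generator $x$, let $\theta(x)\in\R$ lift the height of its point on $\beta_0$.

Given generators $x$ and $y$, join $x$ to $y$ along $\boldsymbol\alpha$ and $y$ to $x$ along $\boldsymbol\beta$. After adding rational multiples of attaching circles, this cycle bounds a rational domain $\mathcal D$. The usual formula for relative Alexander gradings (see \cite[Section 2]{HL}) gives $\cA_k(x)-\cA_k(y)=n_{z_k}(\mathcal D)-n_{z_{k-1}}(\mathcal D)$. This is minus the coefficient of $\partial\mathcal D$ on $\beta_0$ at height $\theta_k$. Therefore
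\begin{equation}\label{eq:ceil}
\cA_k(x)=\lceil\theta_k-\theta(x)\rceil+c_k+c(x)
\end{equation}
for constants $c_k$ and $c(x)$.

Let $\delta$ be the vertical path from height $\theta_k$ to height $\theta_{k+1}$. By \eqref{eq:ceil}, $\cA_{k+1}(x)-\cA_k(x)$ equals $c_{k+1}-c_k$ plus the multiplicity of $\delta$ at $x$. Multiply by the intersection sign of $x$ and sum over all generators. The left side vanishes by the symmetry of knot Floer homology. The signs add up to $\Delta=\det(\alpha_i\cdot\beta_j)\ne0$, and the signed multiplicities add up to the same determinant with $\beta_0$ replaced by $\delta$. Closing up $\delta$ along $I$, which misses $\boldsymbol\alpha$, gives a cycle in the class $\lon$. This class equals $-\rho[\beta_0]$ modulo the rational span of the other attaching circles. Thus $(c_{k+1}-c_k-\rho)\Delta=0$.

By \eqref{eq:slope}, $\cA_k(x)-k\varsigma$ now differs from $\lceil\theta_k-\theta(x)\rceil-(\theta_k-\theta(x))\in[0,1)$ by a number independent of $k$. These values are distinct because $\gcd(p,p')=1$.
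\end{proof}

\subsection{Crossing changes}
A \emph{move} on a chain is an isotopy in $V$, or a crossing change between edges $e_k$ and $e_l$ with $|k-l|\ge2$. A \emph{symmetric move} is an equivariant isotopy, or such a crossing change performed together with its image under $\sigma$.

\begin{lemma}\label{lem:moves}
Any two chains with the same index set are related by moves. Any two symmetric chains with the same index set are related by symmetric moves. Every symmetric chain extends to one with an additional edge at each end.
\end{lemma}

\begin{proof}
The balls together with one edge have a ball neighborhood, so we may assume that the two chains share their balls and first edge. Suppose that they agree through $e_k$, and let $Q$ be a ball neighborhood of $Q_-\cup e_k\cup Q_+$. The two knots $e_k-e_{k+1}$ are isotopic, and each meets $Q$ in a trivial arc. Hence an ambient isotopy of $V$ carries one version of $e_{k+1}$ to the other and returns $Q$ to its initial position. The ball traces a loop in the frame bundle of $V$, whose fundamental group is $\Z\times\Z/2$. We cancel this loop by sliding $Q$ along the knot and spinning it about the knot. So the isotopy can be chosen to fix $Q$.

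Apply this isotopy to the edges after $e_k$, leaving the other edges in place. In general position, the only crossings that occur are between an edge before $e_k$ and an edge after it. The first claim follows by induction.

For symmetric chains, first match the middles by an equivariant isotopy. Then apply the same procedure to the second half of the chain, starting with the last middle edge, and apply its image under $\sigma$ to the first half. The fixed set of $\sigma$ has dimension at most one. So in general position the only new events are crossing changes between the two halves, and these involve nonconsecutive edges.

For the last claim, complete the last edge to a knot isotopic to $J$ by a generic arc, and add this arc and its image under $\sigma$.
\end{proof}

The following device will be used twice. Suppose a complex has two gradings $\gr$ and $\gr'$ that are congruent mod $2$. Then $\min\{\gr,\gr'\}$ is another grading, and every map of degree $d$ for the first two has degree $d$ for it. The identity is a morphism from the minimum to either grading, with all remaining gradings retained. If the complex is homotopy equivalent to one on which $\gr=\gr'$, then both of these morphisms are homotopy equivalences.

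\begin{lemma}\label{lem:cross}
A move from $\be$ to $\be'$ induces a homotopy equivalence $Z(C(\be))\simeq Z(C(\be'))$ that commutes up to homotopy with $R_c$ for all integral $c$. For a symmetric move it also commutes with $\iota_\sigma$.
\end{lemma}

\begin{proof}
For isotopies this is naturality. Suppose that $e_k$ passes through $e_l$. Add to $\be$ an edge $e'_k$ that runs parallel to $e_k$ but passes on the other side of $e_l$. The enlarged graph contains both $\be$ and $\be'$. Let $C''$ be its complex, with the gradings of $e_k$ and $e'_k$ replaced by their minimum. They are congruent mod $2$, since $e_k-e'_k$ is null-homologous. The identity gives morphisms
\begin{equation}\label{eq:roof}
C(\be)\longleftarrow C''\longrightarrow C(\be').
\end{equation}
Once $e_l$ is deleted, $e_k$ and $e'_k$ are parallel, so there is a diagram in which their basepoints share a region. Hence the maps \eqref{eq:roof} are homotopy equivalences for every set of gradings that does not contain both $k$ and $l$. In particular they induce equivalences of zigzags. The action of $R_c$ on the enlarged graph gives a single linear map on all three complexes.

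For a symmetric move, take $e_k$ not to be a middle edge, and add both $e'_k$ and $\sigma(e'_k)$, in general position. The map $\iota_\sigma$ of the enlarged graph then also acts on all three complexes.
\end{proof}

By Lemmas \ref{lem:fan} and \ref{lem:bal}(2), $\iota_P$ is a skew morphism of the $[0,p]$--complex $C(\fan)$.

\begin{proposition}\label{prop:ladder}
Let $\be$ be the ladder of $P$. There is a homotopy equivalence $Z(C(\be))\simeq Z(C(\fan))$ that commutes with the maps $R_c$ and carries $\iota_\sigma$ to $\iota_P$, up to homotopy. Consequently
\[ (\CFK(Y',P),\iota_P)\simeq(\cX(C(\be)),\iota_\sigma). \]
\end{proposition}

\begin{proof}
Decreasing $\tau$, and perturbing the segments to general position, turns the ladder into the fan by moves. These preserve $P$, and no crossing change involves $e_0$ or $e_p$. Lemma \ref{lem:cross} gives the equivalence. By Lemma \ref{lem:faithful}, it carries $\iota_\sigma$ to $Z(\iota')$ for a skew morphism $\iota'$ of $C(\fan)$. We must show that $\iota'\simeq\iota_P$.

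For a $[0,p]$--complex $C$, define $\cX'(C)$ like $\cX(C)$, but with each $\cM_S$ replaced by $\cM_{S\cup\{0,p\}}$. Define $\cX''(C)$ with each $\cM_S$ replaced by $\cM_{\{0,p\}}$. The diagonal map and the inclusions give
\begin{equation}\label{eq:four}
\cM_{\{0,p\}}(C)\longrightarrow\cX''(C)\longleftarrow\cX'(C)\longrightarrow\cX(C),
\end{equation}
naturally for morphisms and skew morphisms. For $C(\fan)$ these are quasi-isomorphisms by Lemma \ref{lem:bal}(3). The maps \eqref{eq:roof} are equivalences for each set $\{0,j-1,j,p\}$, so they induce quasi-isomorphisms on all four terms. Thus, in the derived category, \eqref{eq:four} for $C(\be)$ is isomorphic to \eqref{eq:four} for $C(\fan)$.

On the last term this isomorphism carries $\iota_\sigma$ to $\iota'$, so it does the same on the first term. There it is the naturality map for the knot $P$, and $\iota_\sigma$ is $\iota_P$ by definition. Hence $\iota'\simeq\iota_P$ for the gradings $\gr_0$ and $\gr_p$. Parts (2) and (3) of Lemma \ref{lem:bal} complete the proof.
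\end{proof}

\section{The multigraded mapping cone}\label{sec:cone}

For $N\ge0$, let $X_N$ be the cone \eqref{eq:cone} with $L+N$ in place of $L$, viewed as a $[-N,p+N]$--complex. The blocks that belong to $X=X_0$ are called \emph{central}.

We have $G(s+a)-G(s)=2s$ in case (I) and $2\lfloor s/b\rfloor$ in case (II). So $v$ is an equivalence for all the gradings $\gr_m$ with $s-m\gg0$ together, and $h$ is an equivalence for those with $s-m\ll0$. Take $L\ge|a|$ so large that, for $\gr_0,\dots,\gr_p$, each omitted $A_\xi$ cancels against an omitted $B$--block in this way. The same then holds for every $X_N$. The complex $X$ is a quotient of $X_N|_{[0,p]}$ if $a>0$ and a subcomplex if $a<0$, and the two are homotopy equivalent.

Put $P_n=\lambda-n\mu$. Its winding number $p_n$ in $V$ is $n$ in case (I) and $a+nb$ in case (II). We recall Zhou's theorem in our notation.

\begin{theorem}[{\cite[Theorem 1.9]{Zhou}; \cite[Theorem 1.1]{HL} for $n=1$}]\label{thm:zhou}
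In case {\rm(I)}, for $n\ge1$, the complex $\CFK(Y',P_n)$ is homotopy equivalent to any sufficiently large truncation of the cone, with bigrading $(\gr_0,\gr_n)$. The equivalence respects spin$^c$ structures.
\end{theorem}

In terms of the grading and the two filtrations of \cite{Zhou}, $\gr_0=\gr_{\mathfrak t}-2\mathcal I_{\mathfrak t}$ and $\gr_n=\gr_{\mathfrak t}-2\mathcal J_{\mathfrak t}$. For $a<0$ the truncation is the one in \cite{HL}. The spin$^c$ structure that goes with $\gr_m$ on $A_\xi$ and $B_\xi$ is the orbit of $(\s,s-m)$.

\begin{lemma}\label{lem:Xbal}
Let $x$ be a generator of the cone.
\begin{enumerate}
\item On any interval of indices of length $l$, its grading vector satisfies the inequalities defining balanced vectors for $\varsigma=\frac1{bl}-\frac1{ab}$. If $l=b$, it also satisfies them for $\varsigma=-\frac1{ab}$.
\item If $x\in A_\xi$, then $\cA_{k+b}(x)-\cA_k(x)=-1/a$ for all $k$ except one. The exceptional $k$ is within a bounded distance of $s$.
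\end{enumerate}
\end{lemma}

\begin{proof}
Write $\frac12(G(s+1)-G(s))=\frac s{ab}+\vartheta(s)$. In case (I), $\vartheta$ is constant. In case (II), the recursion of \cite[Proposition 4.8]{absolute} shows that $G(s)-\frac{(2s+1-a-b)^2}{4ab}$ has period $b$, and hence so does $\vartheta$. Moreover
\[ \vartheta(s+a)=\vartheta(s)-\tfrac1b+\chi(s), \]
where $\chi=1$ in case (I), and $\chi$ is the indicator of $b\mid s+1$ in case (II). So $\vartheta-\min\vartheta$ takes the values $0,\frac1b,\dots,\frac{b-1}b$, and vanishes exactly where $\chi=1$.

For $x\in B_\xi$, it follows that $\cA_k(x)+\frac k{ab}$ is a constant plus $t_k=\vartheta(s-k)-\min\vartheta$. For $x\in A_\xi$, let $k_0$ be an index $m$ at which the two terms in \eqref{eq:gr} are equal. The first term is the minimum for $m\le k_0$ and the second for $m\ge k_0$. So the same formula holds after adding $\chi(s-k)$ to $t_k$ for $k>k_0$.

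In either case $t_k\in\{0,\frac1b,\dots,1\}$. Exactly one of any $b$ consecutive $t_k$ lies in $\{0,1\}$, and every $0$ precedes every $1$. These facts give (1). For (2), the sequence $t_k$ has period $b$ except where the last $0$ changes to the first $1$.
\end{proof}

\begin{proposition}\label{prop:zig}
For every chain $\be$ indexed by $[-N,p+N]$, we have $Z(C(\be))\simeq Z(X_N)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:moves} and \ref{lem:cross}, it suffices to treat one chain. We may also work on a longer interval and restrict, and we may translate the interval by reindexing $s$.

In case (I), take the fan $\fan$ of $P_n$. Theorem \ref{thm:zhou} identifies $C(\fan)|_{\{0,n\}}$ with the cone. The cosets $\Lambda$ on the two sides agree: $\cA_1$ lies in the Alexander coset of $J$ on both, by the case $n=1$, and $\cA_{k+1}\equiv\cA_k-1/a$ mod $\Z$ on both. Both sides are balanced, by Lemmas \ref{lem:fan} and \ref{lem:Xbal}. So by Lemma \ref{lem:bal}(2) they are homotopy equivalent as $[0,n]$--complexes.

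In case (II), recall that $Y'$ is a surgery of type (I) on $K\#O$, where $O$ is a core of the genus one splitting of a lens space \cite{rational}; see also \cite[Section 8]{HL}. Its dual knot is the curve $-\mu$. Its mapping cone is the cone of case (II), and adding a meridian to a relative spin$^c$ structure adds $b$ to $s$. So the first case gives a theta graph near $-\mu$, with edges $e_0,e_b,\dots,e_{nb}$, whose complex is equivalent to the cone with gradings $\gr_0,\gr_b,\dots,\gr_{nb}$.

Each consecutive pair of these edges is isotopic to $-\mu$ in $V$. Insert $b-1$ more edges so as to complete it to a copy of the fan of $-\mu$. In general position this produces a chain indexed by $[0,nb]$; let $C$ be its complex. For the cable $-\mu$ we have $\varsigma=-\frac1{ab}$. Define new gradings $\gr'_m$ on $C$ by replacing, on each interval $[jb,(j+1)b]$, the grading vector of each generator by the balanced vector with the same ends. By Lemma \ref{lem:bal}, this interpolation is a functor of $C|_{\{0,b,\dots,nb\}}$. By Lemma \ref{lem:fan}, on each such interval $C$ is equivalent to a complex with $\gr'_m=\gr_m$. Taking minima as in Section \ref{sec:theta} therefore gives $Z(C,\gr)\simeq Z(C,\gr')$.

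It remains to see that interpolation, applied to the cone, gives \eqref{eq:gr}. By Lemma \ref{lem:Xbal}(1), we need only compare cosets. Adding $b\PD[J]$ to a spin$^c$ structure on $Y'$ subtracts $b$ from $s$. As $J$ has order $a$, which is prime to $b$, adding $\PD[J]$ subtracts $1$. Hence, both on $C$ and on the cone, $\gr_m$ is the absolute grading for the spin$^c$ structure $\s_0(x)+m\PD[J]$. Mod $2$, it equals the $d$--invariant of that spin$^c$ structure plus the $\Z/2$--grading of $x$. So the cosets agree.
\end{proof}

In particular, the cone is balanced for $P_n$ on any interval of length $p_n$. So $m\mapsto\gr_m(y)-\gr_m(x)$ is monotone for any two generators in one summand. Up to constants, reversal permutes the grading vectors of $X_N$. Thus Lemma \ref{lem:faithful} applies to morphisms and skew morphisms of $X_N$.

From now on, put $m_0=-N$ and let $m_1$ be $p+N$ or $p+N-1$. The word \emph{bounded} means bounded independently of $N$. For large $N$, the gradings $\gr_{m_0}$ and $\gr_{m_1}$ on a central block $A_\xi$ are shifts of $\gr_w$ and $\gr_z$.

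\begin{lemma}\label{lem:sep}
Let $N$ be large, and consider maps of degree $0$ or $1$ for $\gr_{m_0}$ and $\gr_{m_1}$.
\begin{enumerate}
\item Suppose that such a map of $X_N$ has a nonzero component between two distinct blocks, at least one of them central. Then this component goes from some $A_\xi$ to $B_\xi$ or $B_{\xi^+}$.
\item Let $A_\xi$ be central. Any such map from its summand of $X_N$ to a complex whose bigradings are within a bounded distance of those of $A_\xi$ vanishes on all other blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the blocks of one summand as $\dots,B_l,A_l,B_{l+1},\dots$, with parameters $s_{l+1}=s_l+a$. Put $u_l=G(s_l-m_0)$ and $u'_l=G(s_l-m_1)$. Up to bounded errors, $B_l$ has bigrading $(u_l,u'_l)$ and $A_l$ has bigrading $(u_l,u'_{l+1})$. Again up to bounded errors,
\[ u_{l+1}-u_l=2(s_l-m_0)/b,\qquad u'_l-u'_{l+1}=2(m_1-s_l)/b. \]
These differences are positive throughout $X_N$, apart from boundedly many bounded ones at the ends. At and next to the central blocks they are about $2N/b$.

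Assign to $B_l$ the interval $[l,l]$ and to $A_l$ the interval $[l,l+1]$. Our maps cannot decrease either grading. So if one of the two blocks is central, the interval of the target is contained in that of the source. Both claims follow.
\end{proof}

Thus a morphism $f$ of $X_N$ has a diagonal entry $f_\xi$ on each central $A_\xi$, which is a morphism of $C(\s)$. The assignment $f\mapsto f_\xi$ respects composition and homotopy. The same applies to skew morphisms, with entries $A_\xi\to A_{\xi^*}$. Moreover, a skew morphism of $X_N$ descends (if $a>0$) or restricts (if $a<0$) to a skew block map of $X$.

\section{The surgery cobordism maps}\label{sec:cob}

Let $n$ be large, and choose $N$ and $m_1$ as above with $m_1-m_0=p_n$. Let $\fan$ be the fan of $P_n$, indexed by $[m_0,m_1]$. Fix any homotopy equivalence $C(\fan)\simeq X_N|_{[m_0,m_1]}$, and use it to regard $\iota_{P_n}$ and the $R_c$ as maps of the cone. Write $q(c)$ for the coefficient of $\lambda$ in $c$.

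\begin{proposition}\label{prop:blocks}
For each central block $A_\xi$ there is a homotopy self-equivalence $\phi_\xi$ of $C(\s)$ such that
\begin{enumerate}
\item $\phi_\xi\,(R_c)_\xi\simeq\iota_K^{2q(c)}\phi_\xi$ for all integral $c$;
\item $\phi_\xi\,(\iota_{P_n})_\xi\simeq\iota_K\phi_\xi$, provided $m_1=p+N$ and $\xi=\xi^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the cobordism.}
Choose slopes $\gamma_j=\mer,\gamma_{j-1},\dots,\gamma_0=\mu$ as follows. If $\gamma_i$ is a longitude of $K$, then $i=1$. Otherwise $\gamma_{i-1}$ is the Farey neighbor of $\gamma_i$ with larger value and smaller denominator. Attaching a two-handle along the core of the filling changes the $\gamma_i$--filling into the $\gamma_{i-1}$--filling. These handles form a cobordism $W$ from $Y'$ to $Y$. All the fillings are rational homology spheres, since $j=1$ in case (I) and the slopes are positive in case (II).

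The handles miss $P_n$, and in $Y$ the curve $P_n$ is isotopic to $K$. So the annulus $P_n\times[0,1]$ induces a map
\[ F_\sv\colon\CFK(Y',P_n)\to\CFK(Y,K) \]
for each spin$^c$ structure $\sv$ on $W$. We use the following properties. These maps satisfy the composition law, are invariant under diffeomorphisms, and are given on two-handles by triangle counts \cite{functor}. They shift $\gr_w$ by $\frac14(c_1(\sv)^2-2\chi(W)-3\operatorname{sig}(W))$, and $\gr_z$ by the same expression with $\sv$ translated by the dual of the annulus \cite{gradings}. Finally $F_{\sv^*}\iota_{P_n}\simeq\iota_KF_\sv$, where $\sv^*$ is the conjugate of that translate \cite[Theorem 1.3]{connsum}.

\emph{Step 2: the diagrams.}
Fix a diagram for $K$, independent of $n$, whose $\beta$--handlebody is the solid torus bounded by $T$ with one-handles attached, and in which $\beta_0=\mu$ meets $\boldsymbol\alpha$ once. Take a tube $[0,1]\times\R/\Z\subset T$ around $\mu$ that meets $\boldsymbol\alpha$ in $[0,1]\times\{0\}$. Arrange that $P_n$ meets the tube in $I=[0,1]\times\{\frac12\}$, and put $w$ and $z$ at the ends of $I$.

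Write $\gamma_i=b_iP_n+n_i\mu$. Draw $\gamma_i$ parallel to $P_n$ outside the tube, and as straight lines of slope $n_i/b_i$ inside it, so that consecutive curves meet once. These slopes are positive and increase as $i$ decreases. Replacing $\beta_0$ by $\gamma_i$ gives a diagram for $P_n$ in the $\gamma_i$--filling, and consecutive diagrams form the triples for our two-handles. For $i=j$ we have a diagram of $\fan$ as in Lemma \ref{lem:fan}.

Let $g$ be a generator of $A_\xi$. Since $C(\s)$ is reduced and $N$ is large, $g$ represents a nonzero class in $\HFKa(Y',P_n)$. Choose a generator of the diagram in the same relative spin$^c$ structure. Both are balanced, so they have the same $\cA_k$ for all $k$. The $k$th and $(k+b)$th points of $I\cap\gamma_j$ are the ends of one turn of $\gamma_j$ around the tube. By \eqref{eq:ceil}, $\cA_{k+b}-\cA_k$ takes an exceptional value at $k$ precisely when the generator has its point of $\gamma_j$ on that turn. So by Lemma \ref{lem:Xbal}(2), our generator uses a point of $\boldsymbol\alpha\cap\gamma_j$ within boundedly many turns of the middle of the tube. Translate the other curves $\gamma_i$ so that they all pass through a point $o\in\gamma_j$ next to it.

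\emph{Step 3: small triangles.}
In the universal cover of the tube, take the lifts of the $\gamma_i$ through a lift of $o$. For a bounded integer $y$, the lift of $\boldsymbol\alpha$ at height $y$ forms a triangle $\Delta_i(y)$ with $\gamma_i$ and $\gamma_{i-1}$. For $i=1$ these are the small triangles of the large surgery theorem \cite[Section 4]{knot}. The others have the same orientation, because the slopes are monotone. None of them covers $w$ or $z$.

For a generator $x$ of the diagram of $K$, let $x^i_y$ be obtained by moving its point on $\mu$ to the point of $\gamma_i$ at height $y$. Together with thin triangles on the other curves, $\Delta_i(y)$ connects $x^i_y$ to $x^{i-1}_y$, and $x^0_y=x$. The generator chosen in Step 2 has the form $x^j_y$. Let $\s'$ be the spin$^c$ structure of this $x$.

Let $\phi$ be a domain from $x$ to another generator $x'$ in $\s'$. Its boundary contains $\pm(\cA(x)-\cA(x'))$ copies of $\mu$. So there is a unique height $y'$, depending only on $\cA(x')$, for which $\phi+\Delta_1(y)-\Delta_1(y')$ has no boundary on $\mu$. This is a domain from $x^1_y$ to $x'^1_{y'}$, and its boundary on $\gamma_1$ is the segment between the heights $y$ and $y'$. Adding $\Delta_2(y)-\Delta_2(y')$ moves this segment to $\gamma_2$, and so on. Hence, for each $i$, the triangles for $x$ and $x'$ represent the same spin$^c$ structure. These spin$^c$ structures glue to a unique $\sv$ on $W$.

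Now set $\cU=\cV=0$. We claim that the $x'^i_{y'}$, for $x'$ in $\s'$ with a fixed Alexander grading, are all the generators of one relative spin$^c$ structure. For $i\ge1$, the coefficients of the boundary of a domain along $\gamma_i$ take at most two consecutive values. So the multiplicities of the domain along $I$ are monotone. If it misses $w$ and $z$, they all vanish, and its boundary misses $I\cap\gamma_i$. The point of $x'^i_{y'}$ on $\gamma_i$ is the only intersection with $\boldsymbol\alpha$ on its component of $\gamma_i\setminus I$. So such a domain starting at $x'^i_{y'}$ has no boundary on $\gamma_i$, and it is a domain in the diagram of $K$. Conversely, a domain in the diagram of $K$ that misses $w$ and $z$ has no boundary on $\mu$. This proves the claim.

Each small triangle has a unique holomorphic representative. Any other triangle between these generators, in the same spin$^c$ structure and missing $w$ and $z$, differs from a small one by a domain outside the tube. As in \cite[Section 4]{knot}, the area filtration shows that each triangle map is unitriangular on these generators. So the map $\widehat F_\sv$ is onto $\HFKa(Y,K,\s')$, and it is nonzero on $g$.

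\emph{Step 4: the map $\phi_\xi$.}
Shift the gradings of $C(\s')$ so that $F_\sv$ has degree zero. Since $\widehat F_\sv(g)\ne0$, they are within a bounded distance of those of $A_\xi$. By Lemma \ref{lem:sep}(2), $F_\sv$ vanishes on all other blocks, and so does any homotopy between maps of this degree.

We check that $\s'=\s$. In case (II), both agree with $\sv|_{Y'}$ on the exterior of $K$. This determines them, as $K$ is null-homologous. In case (I), the spin$^c$ structures on $W$ that extend $\sv|_{Y'}$ correspond to the pairs $(\s',s')$ in the orbit of $(\s,s+N)$ \cite[Section 1.2]{Zhou}. Their maps shift the two gradings by $-G(s')$ and $-G(s'+a-n)$. The difference of these shifts changes by $2(n-a)$ in absolute value at each step along the orbit. So the bounded distance forces $(\s',s')=(\s,s+N)$.

Let $\phi_\xi$ be the restriction of $F_\sv$ to $A_\xi=C(\s)$. It induces a surjective, hence bijective, endomorphism of $\HFKa(Y,K,\s)$. So it preserves $(\gr_w,\gr_z)$ and is a homotopy equivalence.

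The rotations of $V$ extend over the handles. So for integral $c$, the product extension of $R_c$ to $W$ is isotopic to the identity and fixes $\sv$. Hence $F_\sv R_c\simeq R_cF_\sv$. In $Y$, the isotopy from $P_n$ to $K$ takes place inside the filling solid torus, and $R_c$ is the result of sliding $K$ along itself $q(c)$ times. By \eqref{eq:square} it acts as $\iota_K^{2q(c)}$. This proves (1).

\emph{Step 5: a fixed block.}
Suppose $m_1=p+N$ and $\xi=\xi^*$. The two grading shifts of $F_\sv$ are then equal. So $F_{\sv^*}\simeq\iota_KF_\sv\iota_{P_n}^{-1}$ is nonzero, is defined on the same summand, and has the same shifts as $F_\sv$. To prove (2), it suffices to show that $F_{\sv^*}\simeq F_\sv$.

Consecutive handles give a chain of $j-1$ spheres in $W$, disjoint from the annulus. Let $\Pi$ be a neighborhood of this chain, or a ball if $j=1$. Its boundary is a lens space of order $b$. Put $W_0=W\setminus\operatorname{int}\Pi$, so that $b_2(W_0)=1$. The rational class of the annulus is nonzero, because the torus framing of $P_n$ has rational value linear in $n$ in $Y$ and quadratic in $n$ in $Y'$. Also $H_1(W_0,Y')=0$, so $H^2(W_0,Y')\cong\Z$. It follows that the restriction of $\sv$ to $W_0$ is determined by $\sv|_{Y'}$ and by the pairing of $c_1(\sv)$ with the annulus. That pairing is determined by the difference of the two grading shifts. Hence $\sv$ and $\sv^*$ agree on $W_0$. Comparing the $\gr_w$ shifts, they also have the same $c_1^2$ on $\Pi$.

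Cut $W$ along $Y'\#\partial\Pi$. By the composition law and the connected sum maps of \cite[Section 5]{connsum}, $F_\sv$ depends on $\sv|_\Pi$ only through the class that $(\Pi,\sv|_\Pi)$ defines in $\operatorname{HF}^-(\partial\Pi,\sv|_{\partial\Pi})\cong\F[U]$. The classes for $\sv$ and $\sv^*$ are nonzero and have the same degree, so they are equal. Thus $F_{\sv^*}\simeq F_\sv$.
\end{proof}

\section{Proof of the involutive mapping cone formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $P=q\lambda-u\mu$. We first show that $\xi=\xi^*$ forces $q$ to be odd. In case (I), it gives $\s=\s^*$ and $s=p/2$. The group $\HFKa(Y,K,\s)$ has odd dimension, and $\iota_K$ negates its Alexander grading. So the Alexander grading $0$ occurs, and $s$ is an integer. Thus $p$ is even and $q$ is odd. In case (II), $\xi=\xi^*$ means that $p+b=qa+(u+1)b$ is odd. This is impossible for even $q$, since $u$ is then odd.

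Choose $n$ large, with $n\equiv u$ mod $2$ if $q$ is odd, and choose $N$ and $m_1$ as in Section \ref{sec:cob}. For odd $q$ the class $c=\frac12(P-P_n)$ is integral. In that case $p_n\equiv p$ mod $2$, so $m_1=p+N$, and $\sigma=R_cR_{P_n/2}$ agrees with $R_{P_n/2}$ on $V$.

By Lemma \ref{lem:moves}, the ladder of $P$ extends to a symmetric chain $\be$ indexed by $[-N,p+N]$. Proposition \ref{prop:zig} gives an equivalence
\begin{equation}\label{eq:main}
Z(C(\be))\simeq Z(X_N).
\end{equation}
By Lemma \ref{lem:faithful}, it carries $\iota_\sigma$ to a skew morphism $\iota$ of $X_N$, and the maps $R_{c'}$, for integral $c'$, to morphisms of $X_N$. By \eqref{eq:square} and the same lemma, $\iota^2\simeq R_P$. By Lemma \ref{lem:sep}, $\iota$ induces a skew block map $\iota_X$ of $X$. Restrict \eqref{eq:main} to $[0,p]$, apply $\cX$, and use Proposition \ref{prop:ladder}. This gives
\[ (\CFK(Y',P),\iota_P)\simeq(\cX(X),\iota_X). \]

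Next we identify the entries. The part of $\be$ indexed by $[m_0,m_1]$ is related to the ladder of $P_n$ by moves, which can be taken symmetric when $q$ is odd. Combining \eqref{eq:main}, Lemma \ref{lem:cross} and Proposition \ref{prop:ladder} gives an equivalence between $Z(X_N|_{[m_0,m_1]})$ and the zigzag of the fan of $P_n$. Both complexes are balanced for $P_n$. So by Lemma \ref{lem:faithful}, this comes from a homotopy equivalence of $[m_0,m_1]$--complexes. It commutes with all $R_{c'}$, and for odd $q$ it carries $\iota$ to $R_c\,\iota_{P_n}$. Apply Proposition \ref{prop:blocks} to this equivalence.

If $\xi=\xi^*$, then $q$ is odd and $2q(c)=q-1$. Therefore $\phi_\xi\iota_\xi\simeq\iota_K^q\phi_\xi$, and $\epsilon_\xi=q$, as required. If $\xi\ne\xi^*$, then
\[ \phi_\xi\,\iota_{\xi^*}\iota_\xi\simeq\phi_\xi(R_P)_\xi\simeq\iota_K^{2q}\phi_\xi, \]
and likewise with $\xi$ and $\xi^*$ exchanged. So $\iota_\xi$ is a homotopy equivalence. For one member $\xi$ of each such pair, keep $\phi_\xi$ and replace $\phi_{\xi^*}$ by $\iota_K^{\epsilon_\xi}\phi_\xi\iota_\xi^{-1}$. Then
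\[ \phi_{\xi^*}\iota_\xi\simeq\iota_K^{\epsilon_\xi}\phi_\xi,\qquad \phi_\xi\iota_{\xi^*}\simeq\iota_K^{2q-\epsilon_\xi}\phi_{\xi^*}. \]
This proves (1).

If $Y$ is an $L$--space, Lemma \ref{lem:rigid} applies to the zigzags formed by the $A_\xi$ and $B_\xi$. It gives the existence and uniqueness in (2). It also extends the $\phi_\xi$ to a block self-equivalence of $X$. This equivalence respects every $\gr_m$, and conjugates $\iota_X$ to a skew block map with entries homotopic to $\iota_K^{\epsilon_\xi}$. This proves (2).

If $q=1$, then $X$ is balanced by Lemma \ref{lem:Xbal}(1), and (3) follows from Lemma \ref{lem:bal}(3).
\end{proof}

\section{Examples and applications}\label{sec:ex}

In this section $Y=S^3$, and we index the blocks by $s\in\Z$.

\begin{proof}[Proof of Theorem \ref{thm:app}]
Let $f\colon\CFK(K)\to\CFK(K')$ be a local map or a homotopy equivalence. It is an equivalence for each of the two gradings separately. If it commutes with the involutions up to homotopy, use it on every $A_s$. By Lemma \ref{lem:rigid}, we obtain a block morphism of the cones that commutes with $\iota_X$ up to homotopy. It is a local map or a homotopy equivalence, respectively, because this holds on each block. The same is then true after applying $\cX$. This proves (1).

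If $p+b$ is even, there is no fixed block. For any $f$ as above, use $f$ on $A_s$ and $\iota_{K'}^{\epsilon_s}f\iota_K^{-\epsilon_s}$ on $A_{2s_0-s}$, for $s<s_0$. These entries commute with the involutions provided that $f\iota_K^{2q}\simeq\iota_{K'}^{2q}f$. This always holds: $\iota_K^2$ is homotopic to the identity plus the product of the two formal derivatives of the differential, and these derivatives commute up to homotopy with every morphism \cite{connsum}. This proves (2).

In (3) we have $q=\pm1$. Since $p=qa+ub$ and the slope is fixed, the two orientations of a longitude must be distinguished; here a longitude is oriented as $K$ is, so that $q=1$. Use the model $X|_{\{0,p\}}$ and project to the fixed block $A_{s_0}$. Since $\lfloor s_0/b\rfloor\ge g(K)$, the grading $\gr_0$ on this block is a shift of $\gr_w$. By symmetry, $\gr_p$ is a shift of $\gr_z$.
\end{proof}

\begin{proposition}\label{prop:diffeo}
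The equivalence in Theorem \ref{thm:main}(2) can be chosen with the following property. For every diffeomorphism $f$ of $S^3$ that is the identity near $K$, it carries the action of $f$ on $\CFK(Y',P)$ to the map induced by the block morphism with all entries $A_s\to A_s$ equal to $f_*$.
\end{proposition}

\begin{proof}
We may take $f$ to be the identity on $V$ and its collar, so that it commutes with all rotations. Then Lemma \ref{lem:cross} and Proposition \ref{prop:ladder} apply to $f$ just as they do to $R_c$. The product extension of $f$ acts trivially on the torsion-free group $H^2(W)$, so it fixes $\sv$. Step 4 in the proof of Proposition \ref{prop:blocks} therefore gives $\phi_\xi f_\xi\simeq f_*\phi_\xi$. This relation survives the change of $\phi_{\xi^*}$ made in Section \ref{sec:proof}, because $f$ commutes with the involutions. Lemma \ref{lem:rigid} finishes the proof.
\end{proof}

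\begin{example}\label{ex:eight}
Let $K$ be the figure-eight knot. Its complex has generators $x,y_0,y_3$ in bigrading $(0,0)$, $y_1$ in bigrading $(1,-1)$, and $y_2$ in bigrading $(-1,1)$. The differential is $\partial y_0=y_1+y_2$ and $\partial y_1=\partial y_2=y_3$. By \cite[Section 8.2]{HM}, $\iota_K$ sends $y_0$ to $y_0+x$ and $x$ to $x+y_3$, exchanges $y_1$ and $y_2$, and fixes $y_3$.

Consider the $(n,1)$--cable of the meridian in $+1$--surgery. After cancelling outer blocks, the cone has generators $x^s,y_i^s$ for $0\le s\le n$, and $\beta_s$ for $1\le s\le n$. The only new differentials are $\partial x^s=\beta_s+\beta_{s+1}$, where $\beta_0=\beta_{n+1}=0$. The bigrading is $(\gr_0,\gr_n)$ with $G(s)=s(s-1)$. With $t=n-s$, Remark \ref{rem:explicit} gives the involution
\begin{align*}
x^s&\mapsto x^t+y_3^t,& y_0^s&\mapsto y_0^t+x^t,& y_3^s&\mapsto y_3^t,\\
y_1^s&\mapsto y_2^t+\beta_t,& y_2^s&\mapsto y_1^t+\beta_{t+1},& \beta_s&\mapsto\beta_{t+1}.
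\end{align*}
\end{example}

\begin{example}\label{ex:choices}
Take $n=3$ in Example \ref{ex:eight}. Let $\nu_s$ be the morphism that sends $y_0^s$ to $y_3^s$ and all other generators to zero. It is the boundary of the map $y_2^s\mapsto y_3^s$, which has degree one for $\gr_m$ when $m\le s$. It is also the boundary of $y_1^s\mapsto y_3^s$, which has degree one when $m\ge s$. So $\nu_s$ is null-homotopic on each $X|_{\{k-1,k\}}$. Thus $\iota_X$ and $\iota'=\iota_X(1+\nu_2+\nu_3)$ induce homotopic maps on each of the three copies of the dual knot complex from which $\cX(X)$ is built.

By Lemma \ref{lem:rigid}, however, $\iota'^2\simeq1$ while $\iota_X^2\simeq1+\sum_s\nu_s$. For the bigrading $(\gr_0,\gr_3)$, the $y_i^1$ span a reduced summand, on which $\nu_1$ is not null-homotopic. So $\iota_X$ and $\iota'$ define inequivalent involutive complexes. The maps on the copies of the dual knot complex therefore do not determine the involution of the cable. The homotopies between them are also needed, and Theorem \ref{thm:main} supplies these.
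\end{example}

\end{document}
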